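\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mls}{\mathscr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Stability conditions that do not spread out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variety over a number field spreads out over a ring of integers, as do its
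complexes of coherent sheaves and its Fourier--Mukai equivalences. In this paper
we show that its Bridgeland stability conditions need not. Every fake projective
plane carries stability conditions which extend to a family over no open subset
of the base. On a Kodaira surface we find an open set of stability conditions
whose central charges belong to no stability condition at all on the reduction
modulo $p$, for every sufficiently large $p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{pg}\label{P:setup}
Let $S$ be a dense open subscheme of the spectrum of the ring of integers of a
number field, and let $\mls X\rightarrow S$ be a smooth projective morphism whose
geometric fibers are connected surfaces. For $s\in S$ write $X_{\bar s}$ for the
fiber over an algebraic closure of the residue field. Let $X$ be the geometric
generic fiber, let $K$ denote the canonical class of any fiber, and set
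$$
\tau :=\frac{c_1(X)^2-2c_2(X)}{24}.
$$
This is one eighth of the signature of $X$. We assume throughout that $K$ is ample
on $X$ and that $\tau >0$.

For a real number $\alpha >0$ the formula
\begin{equation}\label{E:charge}
Z_\alpha (E):=-\ch _2(E)+\alpha \rk (E)+i\,K\cdot c_1(E)
\end{equation}
defines a homomorphism to $\C$ from the Grothendieck group of each geometric
fiber. On $X$ it is the central charge of a stability condition $\sigma _\alpha$,
obtained by tilting with respect to slope stability. Skyscraper sheaves of points
are $\sigma _\alpha $-stable, and $\sigma _\alpha $ has the support property for
the full numerical Grothendieck group. See \cite{AB, Br2} and \cite[\S 6]{MS}.
\end{pg}

\begin{pg}\label{P:family}
Bayer, Lahoz, Macr\`\i , Nuer, Perry, and Stellari \cite{BLMNPS} introduced
stability conditions over a base, which allow one to compare stable objects on
different fibers. It is natural to ask whether every stability condition on a
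generic fiber extends to such a family after shrinking the base. If so, reduction
modulo $p$ would be available for all stability conditions.

We will use only two properties of their notion. By a \emph{family of stability
conditions} over an open subset $S'\subset S$ we mean a collection of numerical
stability conditions $\sigma _{\bar s}$ on the fibers $X_{\bar s}$, for $s\in S'$,
with central charges $Z_{\bar s}$, such that:
\begin{enumerate}
\item [(F1)] For every perfect complex $E$ on $\mls X_{S'}$ the number
$Z_{\bar s}(E_{\bar s})$ is independent of $s$.
\item [(F2)] There is an open subset $W\subset \mls X_{S'}$ such that the
skyscraper sheaf of a closed point $y\in X_{\bar s}$ is $\sigma _{\bar s}$-stable
if and only if $y$ maps to $W$.
\end{enumerate}
A stability condition over $S'$ in the sense of \cite[\S\S 20--21]{BLMNPS} gives
such a family. Indeed (F1) is a case of the local constancy of central charges,
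and (F2) is the openness of geometric stability applied to the structure sheaf of
the diagonal.

Our first result answers the question in the negative.
\end{pg}

\begin{thm}\label{T:spread}
Suppose that $0<\alpha <\tau $, and let $S'\subset S$ be any dense open subset.

(i) There is no family of stability conditions over $S'$ with generic member
$\sigma _\alpha $ and with central charge $Z_\alpha $ on every fiber.

(ii) If $X$ is a fake projective plane, in which case $\tau =1/8$, then there is
no family of stability conditions over $S'$ with generic member $\sigma _\alpha $.
\end{thm}

The hypotheses are preserved by finite extensions of the number field, so the
failure persists over every finite cover of $S$.

Theorem \ref{T:spread} leaves room for $\sigma _\alpha $ to specialize at each
prime separately, to a stability condition for which points are unstable. For
surfaces with enough $1$-forms we can exclude this as well, and for a whole open
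set of stability conditions. After enlarging the number field, assume that
$\NS (X)_\Q $ is spanned by line bundles on $\mls X$. Each element $\gamma $ of
$$
N:=\C \oplus \NS (X)_\C \oplus \C
$$
then defines a homomorphism $Z^\gamma (E):=\deg (\gamma \cdot \ch (E))$ on every
geometric fiber. Let $\Lambda _{\bar s}$ be the quotient of the Grothendieck group
of $X_{\bar s}$ by the common kernel of the $Z^\gamma $, and let
$\gamma _\alpha :=(-1,iK,\alpha )$ be the element giving $Z_\alpha $.

\begin{thm}\label{T:special}
Suppose that $X$ admits a finite morphism to an abelian variety and that
$0<\alpha <\tau $. Then there exist a neighborhood $U\subset N$ of
$\gamma _\alpha $ and an integer $p_0$ such that the following hold for every
$\gamma \in U$.

(i) There is a stability condition on $X$ with central charge $Z^\gamma $.

(ii) If $s\in S$ has residue characteristic $p>p_0$, then $X_{\bar s}$ has no
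stability condition with central charge $Z^\gamma $ satisfying the support
property for $\Lambda _{\bar s}$. In particular there is none satisfying the
support property for the full numerical Grothendieck group.
\end{thm}

The surfaces of Kodaira and Atiyah satisfy these hypotheses (see Section
\ref{S:examples}).

\begin{pg}
The earlier results known to us are in the positive direction, and concern
particular stability conditions. Relative stability conditions are constructed in
\cite{BLMNPS} and, for projective families, in \cite{LLL}. Koseki \cite{Koseki}
constructs stability conditions on surfaces in characteristic $p$ by adding a
correction term to Bogomolov's inequality. Langer \cite{Langer} shows that no
correction is needed for sheaves of rank at most $p$ on a surface which lifts
modulo $p^2$. A sheaf violating the inequality on $X_{\bar s}$ must therefore have
rank growing with $p$.

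The sheaves we use are direct images of line bundles under Frobenius, of rank
$p^2$. Their semistability, and their bearing on Bogomolov's inequality, are due
to Kitadai and Sumihiro \cite{KS}; see also Sun \cite{Sun}. The point exploited
here is that they violate the inequality by an amount which, after normalizing by
the rank, stays bounded away from $0$ as $p$ grows. Bridgeland's analysis of
geometric stability conditions \cite[\S 10]{Br2}, reviewed in Section
\ref{S:geometric}, turns this into an obstruction.

For Theorem \ref{T:special} we also need to know that points are stable for every
stability condition on a surface finite over an abelian variety. Over $\C $ this
is a theorem of Fu, Li, and Zhao \cite{FLZ}, whose proof rests on a result of
Polishchuk \cite{Pol}. In Section \ref{S:albanese} we give a proof valid in all
characteristics. It follows their strategy, with an elementary argument about
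unipotent bundles in place of \cite{Pol}. The Frobenius direct images are
discussed in Section \ref{S:frobenius}, and the two theorems are proved in
Sections \ref{S:proof} and \ref{S:specialization}.
\end{pg}

\begin{rem}
The argument depends on the base having mixed characteristic. We do not settle the
corresponding question for families over a variety defined over a field. Nor do we
claim that $\tau $ is the exact threshold for $\alpha $.
\end{rem}

\section{Geometric stability conditions}\label{S:geometric}

\begin{pg}\label{P:conventions}
Let $Y$ be a smooth projective connected surface over an algebraically closed
field, and let $D(Y)$ be its bounded derived category of coherent sheaves. For a
closed point $y$ we write $\mls O_y$ for its skyscraper sheaf.

A stability condition $\sigma =(Z,\mls P)$ on $Y$ is a stability condition on
$D(Y)$ in the sense of \cite{Br1}. We always assume that $Z$ factors through a
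free quotient $\Lambda $ of the numerical Grothendieck group for which the support
property holds. This means that $\|[E]\|\leq C|Z(E)|$ for all semistable $E$, for
some norm on $\Lambda _\R $ and some constant $C$. The property passes to any
smaller quotient through which $Z$ factors. It has the following two standard
consequences.
\begin{enumerate}
\item [(a)] Each abelian category $\mls P(\phi )$ has finite length.
\item [(b)] The central charges of the stability conditions with the support
property for $\Lambda $ form an open subset of $\Hom (\Lambda ,\C )$
(\cite[Theorem 1.2]{Br1}, \cite{Bayer}).
\end{enumerate}

In this section we assume that $\mls O_y$ is stable for every $y$, and that
$Z(\mls O_y)=-1$. The two results below are known (compare \cite{FLZ} and
\cite[Lemma 10.1]{Br2}). We include the proofs since we need them in positive
characteristic.
\end{pg}

\begin{lem}\label{L:phase}
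All the sheaves $\mls O_y$ have the same phase.
\end{lem}

\begin{proof}
The phase $\phi _y$ of $\mls O_y$ is an odd integer. The classes of stable objects
generate the Grothendieck group, so there is a stable object $A$ of nonzero rank.
Let $\psi $ be its phase, and choose $j$ such that $\mls H^{-j}(A)$ has positive
rank. Then $\Hom (A,\mls O_y[j])\neq 0$ for general $y$, and hence for all $y$ by
semicontinuity. By Serre duality we also have $\Hom (\mls O_y,A[2-j])\neq 0$. Since
$A$ and $\mls O_y$ are stable and are not shifts of one another, we get
$$
\psi -j<\phi _y<\psi -j+2.
$$
This open interval contains at most one odd integer.
\end{proof}

\begin{prop}\label{P:positive}
Let $E$ be a nonzero torsion free sheaf on $Y$ such that $\im Z(E)=0$ and
$\im Z(T)\leq 0$ for every subsheaf $T\subset E$. Then $Z(E)>0$.
\end{prop}

\begin{proof}
By Lemma \ref{L:phase} we may, after an even shift, assume that every $\mls O_y$
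has phase $1$.

Let $A$ be a stable object of phase $\phi \in (0,1]$ which is not of the form
$\mls O_y$. Comparing phases we find that $\Hom (A,\mls O_y[j])=0$ for $j<0$, and
that
$$
\Hom (A,\mls O_y[j])\simeq \Hom (\mls O_y,A[2-j])^\vee =0
$$
for $j\geq 2$. Thus $A$ is locally represented by a complex of free modules in
degrees $-1$ and $0$. If $\phi =1$ then also $\Hom (A,\mls O_y)=0$, so $A[-1]$ is a
vector bundle. It follows that
\begin{equation}\label{E:amplitude}
\mls P((0,1])\subset D^{[-1,0]}(Y),
\end{equation}
and that every object of $\mls P(1)$ has rank $\leq 0$.

By \eqref{E:amplitude} we have $\mls P(>1)\subset D^{\leq -1}(Y)$ and
$\mls P(\leq -1)\subset D^{\geq 1}(Y)$. So there are no nonzero maps from
$\mls P(>1)$ to $E$ or from $E$ to $\mls P(\leq -1)$, and there is a distinguished
triangle
$$
T\rightarrow E\rightarrow Q\rightarrow T[1]
$$
with $T\in \mls P((0,1])$ and $Q\in \mls P((-1,0])$. Since $T\in D^{[-1,0]}(Y)$ and
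$Q\in D^{[0,1]}(Y)$, the long exact sequence of cohomology sheaves shows that $T$
is a subsheaf of $E$.

We have $\im Z(T)\leq 0$ by assumption, which forces $T\in \mls P(1)$. Therefore
$\rk (T)\leq 0$, and so $T=0$. Thus $E$ lies in $\mls P((-1,0])$. As
$\im Z(E)=0$, it lies in $\mls P(0)$, and $Z(E)>0$.
\end{proof}

\section{Surfaces finite over an abelian variety}\label{S:albanese}

\begin{pg}
Let $Y$ be as in \ref{P:conventions}, in any characteristic, and suppose given a
finite morphism $f:Y\rightarrow A$ to an abelian variety. Recall that a vector
bundle on $A$ is \emph{unipotent} if it is a successive extension of copies of
$\mls O_A$.
\end{pg}

\begin{lem}\label{L:unipotent}
Let $G$ be a coherent sheaf on $Y$ such that $G\otimes f^*M\simeq G^{\oplus \rk M}$
for every unipotent bundle $M$ on $A$. Then $G$ has finite support.
\end{lem}

\begin{proof}
Suppose that the support of $G$ contains an integral curve, and let
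$\nu :C\rightarrow Y$ be its normalization. The map $g:=f\nu $ is not constant. The
quotient $V$ of $\nu ^*G$ by its torsion is a nonzero vector bundle, and
\begin{equation}\label{E:unipotent}
V\otimes g^*M\simeq V^{\oplus \rk M}
\end{equation}
for every unipotent $M$.

Let $(R,\mathfrak m)$ be the local ring of the dual abelian variety $A^\vee $ at the
origin, and let $P$ be the pullback of the Poincar\'e bundle to
$C_R:=C\times \Spec (R)$. The complex $R\Gamma (C_R,\mls End(V)\otimes P)$ is
represented, compatibly with base change, by a complex
$$
d:R^a\rightarrow R^b
$$
in degrees $0$ and $1$, with $d\equiv 0$ modulo $\mathfrak m$. Here
$a=\dim \End (V)$.

For $n\geq 1$ restrict the Poincar\'e bundle to $A\times \Spec (R/\mathfrak m^n)$,
and let $M_n$ be its direct image on $A$. This is a unipotent bundle whose rank is
the length $\ell _n$ of $R/\mathfrak m^n$, and
$$
\operatorname{Ker}(d\otimes R/\mathfrak m^n)\simeq \Hom (V,V\otimes g^*M_n).
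$$
By \eqref{E:unipotent} this space has dimension $a\ell _n$, so $d\equiv 0$ modulo
$\mathfrak m^n$. As $n$ is arbitrary, $d=0$.

The identity of $V$ therefore extends to a map $V_R\rightarrow V_R\otimes P$, which
is an isomorphism because $C$ is proper. Taking determinants we find that
$P^{\otimes \rk V}$ is trivial. So the homomorphism
$$
\rk (V)\cdot g^*:A^\vee \rightarrow \Pic ^0(C)
$$
vanishes on $\Spec (R)$, and hence is zero. Since multiplication by $\rk (V)$ is
surjective on $A^\vee $, we get $g^*=0$. By duality $g$ is constant, which is a
contradiction.
\end{proof}

\begin{prop}\label{P:stablepoints}
For every stability condition on $Y$ and every closed point $y$, the sheaf
$\mls O_y$ is stable.
\end{prop}

\begin{proof}
Let $Q$ be a stable subobject, of the same phase, of the first Harder--Narasimhan
factor of $\mls O_y$. Let $\mls T\subset D(Y)$ be the category of successive
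extensions of copies of $Q$, and let $B$ be the largest subobject of that factor
which lies in $\mls T$. We obtain a distinguished triangle
$$
B\rightarrow \mls O_y\rightarrow C\rightarrow B[1]
$$
with $B\neq 0$ and
\begin{equation}\label{E:orthogonal}
\Hom (T,C[j])=0\quad \text{for all $T\in \mls T$ and $j\leq 0$}.
\end{equation}

Let $M$ be a unipotent bundle of rank $r$ on $A$. The objects $B\otimes f^*M$ and
$C\otimes f^*M$ are successive extensions of copies of $B$ and of $C$
respectively. So the first lies in $\mls T$ and the second satisfies
\eqref{E:orthogonal}. Since $\mls O_y\otimes f^*M\simeq \mls O_y^{\oplus r}$, both
$B\otimes f^*M$ and $B^{\oplus r}$ represent the functor
$\Hom (-,\mls O_y^{\oplus r})$ on $\mls T$. They are therefore isomorphic. Applying
Lemma \ref{L:unipotent} to the cohomology sheaves of $B$, we see that $B$ has
finite support, and hence so does $C$.

For a point $z\neq y$ the summands supported at $z$ satisfy $C_z\simeq B_z[1]$, so
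they vanish by \eqref{E:orthogonal}. Thus $B$ and $C$ are supported at $y$.

Suppose that $C\neq 0$. Let $b$ be the largest integer with $\mls H^b(B)\neq 0$ and
let $c$ be the smallest integer with $\mls H^c(C)\neq 0$. Then
$$
\Hom (B,C[c-b])\simeq \Hom (\mls H^b(B),\mls H^c(C))\neq 0,
$$
so $c>b$ by \eqref{E:orthogonal}. It follows that
$\mls H^j(B)\rightarrow \mls H^j(\mls O_y)$ is an isomorphism for $j\leq b$. Hence
$b=0$ and $B\rightarrow \mls O_y$ is an isomorphism, contrary to $C\neq 0$.

We conclude that $\mls O_y$ lies in $\mls T$. It then has $Q$ both as a quotient and
as a subobject. The composition $\mls O_y\rightarrow Q\rightarrow \mls O_y$ is
nonzero, hence invertible, and so $\mls O_y\simeq Q$.
\end{proof}

\begin{pg}
The morphism $f$ also allows us to twist by certain rational divisor classes. Fix
an ample line bundle $\Theta $ on $A$ and set $D:=c_1(f^*\Theta )$. In what follows,
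$H$-stability and $H$-semistability of sheaves always refer to the slope with
respect to an ample class $H$.
\end{pg}

\begin{lem}\label{L:twist}
Let $t=n/m^2$, where $n$ is an integer and $m$ is a positive integer invertible in
the ground field. There is a nonzero vector bundle $V_t$ on $Y$ with the following
properties.

(i) Modulo numerical equivalence, $\ch (V_t)=\rk (V_t)\,e^{tD}$.

(ii) If $H$ is a rational ample class and $E$ is an $H$-semistable vector bundle,
then $E\otimes V_t$ is $H$-semistable.
\end{lem}

\begin{proof}
Let $\pi :Y'\rightarrow Y$ be the pullback along $f$ of multiplication by $m$ on
$A$, with its projection $f':Y'\rightarrow A$. This is a torsor under the finite
\'etale group $A[m]$. Set $V_t:=\pi _*f'^*\Theta ^{\otimes n}$. Then $\pi ^*V_t$ is the
direct sum of the $A[m]$-translates of $f'^*\Theta ^{\otimes n}$. Since $[m]^*\Theta $
is numerically equivalent to $\Theta ^{\otimes m^2}$, each summand has numerical
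class $t\pi ^*D$. This gives (i).

For (ii), note that $\pi ^*E$ is $\pi ^*H$-semistable on each connected component of
$Y'$. Indeed a maximal destabilizing subsheaf would be Galois invariant and would
descend to $Y$. So $\pi ^*(E\otimes V_t)$ is a direct sum of semistable bundles of
equal slope, and $E\otimes V_t$ is semistable.
\end{proof}

\section{Frobenius direct images}\label{S:frobenius}

\begin{pg}
Let $Y$ be a smooth projective connected surface over an algebraically closed field
of odd characteristic $p$, and let $F:Y\rightarrow Y$ be the absolute Frobenius.
Define
$$
E_Y:=F_*\bigl(\omega _Y^{\otimes (1-p)/2}\bigr),
$$
a vector bundle of rank $p^2$. We need the following result of Kitadai and Sumihiro
(see also \cite{Sun}).
\end{pg}

\begin{thm}[{\cite{KS}}]\label{T:KS}
Let $H$ be an ample divisor on $Y$ such that $K_Y\cdot H>0$ and $\Omega ^1_Y$ is
$H$-semistable. Then $F_*L$ is $H$-semistable for every line bundle $L$ on $Y$.
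\end{thm}

\begin{lem}\label{L:chern}
The class $c_1(E_Y)$ is numerically trivial, and
$$
\ch _2(E_Y)=(p^2-1)\,\frac{c_1(Y)^2-2c_2(Y)}{24}.
$$
\end{lem}

\begin{proof}
Write $L=\omega _Y^{\otimes (1-p)/2}$. Duality for the finite flat map $F$ gives
$$
(F_*L)^\vee \simeq F_*(L^{-1}\otimes \omega _Y^{\otimes (1-p)})=F_*L,
$$
so $2c_1(E_Y)=0$. Applying the Riemann--Roch theorem to both sides of the equality
$\chi (E_Y)=\chi (L)$, we get
$$
\ch _2(E_Y)+p^2\chi (\mls O_Y)=\frac{p^2-1}{8}K_Y^2+\chi (\mls O_Y).
$$
Thus $\ch _2(E_Y)=(p^2-1)(K_Y^2/8-\chi (\mls O_Y))$, and the result follows from
Noether's formula.
\end{proof}

We now return to the family $\mls X\rightarrow S$ of \ref{P:setup}.

\begin{lem}\label{L:cotangent}
The bundle $\Omega ^1_X$ is $H$-stable for all $H$ in a neighborhood of $K$ in
$\NS (X)_\R $.
\end{lem}

\begin{proof}
We may work over $\C $. Since $K$ is ample, $X$ carries a K\"ahler--Einstein metric
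by the theorem of Aubin and Yau \cite{Yau}. So $\Omega ^1_X$ is a direct sum of
$K$-stable bundles of equal slope \cite[Chapter V, \S 8]{Kob}.

Suppose that $\Omega ^1_X=L_1\oplus L_2$ with $L_1\cdot K=L_2\cdot K>0$. A line bundle
contained in $\Omega ^1_X$ is not big \cite{Bog}, so $L_1^2\leq 0$ and $L_2^2\leq 0$.
But then $24\tau =L_1^2+L_2^2\leq 0$, contrary to our assumption. Therefore
$\Omega ^1_X$ is $K$-stable.

Fix a compact convex neighborhood $\Sigma $ of $K$ in the ample cone. For a
saturated line bundle $L\subset \Omega ^1_X$ put $\xi :=2c_1(L)-K$. We have
$\xi \cdot K<0$. Also $L\cdot (K-L)\leq c_2(X)$, so $\xi ^2\geq K^2-4c_2(X)$. If
$\xi \cdot H\geq 0$ for some $H\in \Sigma $, then $\xi $ is orthogonal to an element of
$\Sigma $. By the Hodge index theorem, only finitely many integral classes with
square bounded below have this property. These finitely many $\xi $ are negative on
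a smaller neighborhood of $K$, and the lemma follows.
\end{proof}

\begin{prop}\label{P:bundles}
Let $H_1,\dots ,H_r$ be classes in $\Pic (\mls X)_\Q $ which are ample on $X$ and for
which $\Omega ^1_X$ is stable. Then for all but finitely many closed points
$s\in S$ there is a vector bundle $E$ on $X_{\bar s}$ which is semistable for every
$H_j$ and whose Chern character is numerically
$$
\rk (E)\cdot \bigl(1,\ 0,\ (1-p^{-2})\tau \bigr),
$$
where $p$ is the residue characteristic of $s$.
\end{prop}

\begin{proof}
Ampleness and geometric slope stability are open conditions in families
\cite{Maruyama}, and intersection numbers are constant. So for all but finitely
many $s$, each $H_j$ is ample on $X_{\bar s}$, has positive intersection with $K$,
and makes the cotangent bundle stable. We may also assume that $p$ is odd. Take
$E=E_{X_{\bar s}}$ and apply Theorem \ref{T:KS} and Lemma \ref{L:chern}.
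\end{proof}

\section{Proof of Theorem \ref{T:spread}}\label{S:proof}

\begin{pg}
Suppose given a family as in (i), and let $W\subset \mls X_{S'}$ be the open set
provided by (F2). Since points are $\sigma _\alpha $-stable, $W$ contains every
closed point of the generic fiber, and hence the whole generic fiber. By
properness, the complement of $W$ has finite image in $S'$. So for all but finitely
many closed points $s$, every skyscraper sheaf $\mls O_y$ on $X_{\bar s}$ is
$\sigma _{\bar s}$-stable.

By Lemma \ref{L:cotangent} we can apply Proposition \ref{P:bundles} to the single
class $K$. Choose $s$ as above, outside the finite set excluded there, and with
residue characteristic $p$ so large that $(1-p^{-2})\tau >\alpha $. Let $E$ be the
resulting bundle. It is $K$-semistable of slope $0$, so $\im Z_\alpha (E)=0$ and
$\im Z_\alpha (T)\leq 0$ for all subsheaves $T\subset E$. Proposition
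\ref{P:positive} gives $Z_\alpha (E)>0$. On the other hand
$$
Z_\alpha (E)=\rk (E)\bigl(\alpha -(1-p^{-2})\tau \bigr)<0.
$$
This contradiction proves (i).
\end{pg}

\begin{pg}
Now let $X$ be a fake projective plane, and suppose given any family with generic
member $\sigma _\alpha $. By smooth and proper base change every geometric fiber has
second Betti number $1$, and hence Picard number $1$. Its rational numerical
Grothendieck group therefore has dimension $3$, and is spanned by the classes of
$\mls O$, $\omega $, and $\omega ^{\otimes 2}$. These are restrictions of line bundles
on $\mls X$, so (F1) implies that $Z_{\bar s}=Z_\alpha $ for every $s\in S'$. Thus (ii)
follows from (i). \qed
\end{pg}

\section{Specialization}\label{S:specialization}

In this section we prove Theorem \ref{T:special}.

\begin{pg}
Statement (i) holds for all sufficiently small $U$, by \ref{P:conventions}(b)
applied to $\sigma _\alpha $.

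For (ii) we are free to enlarge the number field and to remove finitely many points
from $S$. We may therefore assume that the given morphism extends to a finite
morphism from $\mls X$ to an abelian scheme over $S$ with a relatively ample line
bundle $\Theta $. Let $D$ be the class of the pullback of $\Theta $. It is ample on
every fiber.

By Lemma \ref{L:cotangent} we can choose rational ample classes $H_1,\dots ,H_r$ for
which $\Omega ^1_X$ is stable and whose convex hull $\Sigma $ is a neighborhood of
$K$ in $\NS (X)_\R $.
\end{pg}

\begin{pg}
For $\gamma $ near $\gamma _\alpha $ we can write uniquely
\begin{equation}\label{E:coordinates}
Z^\gamma =\lambda \cdot \bigl(-\ch _2+B\cdot c_1+a\rk +\,i\,H\cdot (c_1-tD\rk )\bigr)
\end{equation}
with $\lambda \in \C ^*$, $B,H\in \NS (X)_\R $, and $a,t\in \R $. Since $K\cdot D>0$, the
data $(\lambda ,B,H,a,t)$ are real coordinates on $N$ near $\gamma _\alpha $, and
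$\gamma _\alpha $ has coordinates $(1,0,K,\alpha ,0)$.

Choose the open neighborhood $U$ so small that, on $U$,
$$
H\in \Sigma \quad \text{and}\quad a+tB\cdot D<\frac{\alpha +\tau }{2}.
$$
Then choose $p_0$ so that for every closed point $s$ of residue characteristic
$p>p_0$ the conclusion of Proposition \ref{P:bundles} holds for $H_1,\dots ,H_r$,
and
$$
(1-p^{-2})\tau >\frac{\alpha +\tau }{2}.
$$
\end{pg}

\begin{pg}
Fix such a point $s$. Let $U_s\subset U$ be the set of $\gamma $ for which
$Z^\gamma $ is the central charge of a stability condition on $X_{\bar s}$ with the
support property for $\Lambda _{\bar s}$. We must show that $U_s$ is empty.

By \ref{P:conventions}(b) the set $U_s$ is open. If it is nonempty, it therefore
contains a point $\gamma $ whose coordinate $t$ has the form $n/m^2$ with $m$ prime
to $p$. Using the action of $\C $ on stability conditions, we obtain a stability
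condition on $X_{\bar s}$ with central charge $Z:=\lambda ^{-1}Z^\gamma $. We have
$Z(\mls O_y)=-1$, and every $\mls O_y$ is stable by Proposition
\ref{P:stablepoints}.

Let $E$ be the bundle of Proposition \ref{P:bundles}, let $V_t$ be the bundle of
Lemma \ref{L:twist}, and set $G:=E\otimes V_t$. Numerically we have
$$
\ch (G)=\rk (G)\cdot \Bigl(1,\ tD,\ (1-p^{-2})\tau +\frac{t^2D^2}{2}\Bigr),
$$
so $\im Z(G)=0$. The bundle $G$ is semistable for each $H_j$, so every subsheaf
$T\subset G$ satisfies
$$
H_j\cdot \bigl(c_1(T)-tD\rk (T)\bigr)\leq 0
$$
for all $j$. As $H$ is a convex combination of the $H_j$, we get $\im Z(T)\leq 0$.
Proposition \ref{P:positive} now gives $Z(G)>0$. But by \eqref{E:coordinates} and
the choice of $U$ and $p_0$,
$$
\frac{Z(G)}{\rk (G)}=a+tB\cdot D-(1-p^{-2})\tau -\frac{t^2D^2}{2}<0.
$$
So $U_s$ is empty, which proves Theorem \ref{T:special}. \qed
\end{pg}

\begin{rem}
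For $\gamma =\gamma _\alpha $ we have $t=0$, and no deformation of the central charge
is needed. The argument then uses only \ref{P:conventions}(a). Thus for $p>p_0$ the
homomorphism $Z_\alpha $ is not the central charge of any stability condition on
$X_{\bar s}$ whose categories $\mls P(\phi )$ have finite length.
\end{rem}

\section{Examples}\label{S:examples}

\begin{pg}
A fake projective plane is a smooth projective complex surface which has the Betti
numbers of $\mathbb P^2$ but is not isomorphic to it. The first example is due to
Mumford \cite{Mumford}. Such a surface has ample canonical class, $c_1^2=9$, and
$c_2=3$, so $\tau =1/8$. It is a quotient of the complex ball \cite{Yau}, hence rigid
\cite{CV}, and therefore defined over a number field. Theorem \ref{T:spread}(ii)
thus applies to every fake projective plane and every $\alpha \in (0,1/8)$.
\end{pg}

\begin{pg}
Kodaira \cite{Kodaira} and Atiyah \cite{Atiyah} construct smooth surfaces of
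positive signature as cyclic branched covers of a product $C_1\times C_2$ of curves
of genus at least $2$. The construction starts from a single curve and its \'etale
covers, and can be carried out over $\overline \Q $. Such a surface is finite over
the product of the Jacobians of $C_1$ and $C_2$. It is of general type and contains
no rational curves, so its canonical class is ample. Theorem \ref{T:special}
therefore applies to it.
\end{pg}

\end{document}
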